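\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\newcommand{\SC}{{\sc Stable Cutset}}
\newcommand{\MC}{{\sc Matching Cut}}

\title{A Complete Dichotomy for Stable Cutsets in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SC{} problem asks whether a connected graph can be disconnected by deleting an independent set. On line graphs it is essentially the \MC{} problem. We classify \SC{} on $H$-free graphs for every graph~$H$. A {\it tadpole} is a triangle with one pendant path, possibly of length zero. If each connected component of~$H$ is a path or a tadpole, then the problem can be solved in $n^{O(\log^2 n)}$ time. For every other graph~$H$ it is \NP-complete. The algorithm covers graphs~$H$ with arbitrarily many triangles, although the list version of the problem is already \NP-complete for triangle-free graphs. For the hardness part we show that \SC{} is \NP-complete for bull-free graphs and, for every $\ell\geq 0$, for graphs with no induced pair of triangles joined by a path of length~$\ell$. We also classify {\sc Minimum Stable Cutset} on $H$-free graphs: it is quasi-polynomial if $H$ is a linear forest and \NP-hard otherwise.
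\end{abstract}

\section{Introduction}\label{s-intro}

Let $G=(V,E)$ be a connected graph. A {\it stable cutset} of $G$ is an independent set $S\subseteq V$ such that $G-S$ is disconnected. A {\it matching cut} of $G$ is a matching that consists of all edges between the two parts of some partition of $V$ into two non-empty sets. The corresponding decision problems are \SC{} and \MC{}. The second is a special case of the first: a connected graph of minimum degree at least~$2$ has a matching cut exactly when its line graph has a stable cutset.

Stable cutsets were studied by Tucker~\cite{Tu83} in connection with perfect graphs, and Corneil and Fonlupt~\cite{CF93} asked for the complexity of finding them. The problem is \NP-complete by Chv\'atal's theorem on \MC{}~\cite{Ch84}. It also has a special place among vertex partition problems. Up to complementation, the only \NP-complete list partition problems with three parts are the list versions of {\sc $3$-Colouring} and \SC{}~\cite{FHKM03}.

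\medskip
\noindent
{\bf Our Focus.}
A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to~$H$. A central aim in the study of cut problems is to determine their complexity on $H$-free graphs for {\it all} graphs~$H$. Feghali, Lucke, Paulusma and Ries~\cite{FLPR} made progress towards this for \MC{} and two of its variants, in particular by proving hardness for graphs of high girth. We take their girth theorem as our starting point and ask the question for the more general problem:

\medskip
\noindent
{\it For which graphs $H$ is \SC{} \NP-complete on $H$-free graphs?}

\medskip
\noindent
For {\sc $3$-Colouring}, hardness results for high girth and for line graphs leave only linear forests to consider. Here this approach breaks down. If a vertex lies in no triangle, then its neighbourhood is independent, so \SC{} is trivial for triangle-free graphs. Every hardness construction must therefore put each vertex in a triangle, and we have to find out which arrangements of triangles can still be avoided.

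\subsection{Other Relevant Known Results}\label{s-known}

We write $P_t$, $C_t$ and $K_t$ for the path, cycle and complete graph on $t$ vertices, and $sH$ for the disjoint union of $s$ copies of~$H$. The {\it claw} is the star $K_{1,3}$.

\medskip
\noindent
{\bf Stable Cutsets.}
Brandst\"adt, Dragan, Le and Szymczak~\cite{BDLS00} proved \NP-completeness for $K_4$-free graphs. Le and Randerath~\cite{LR03} did so for $5$-regular line graphs of bipartite graphs. Le, Mosca and M\"uller~\cite{LMM08} proved \NP-completeness for $K_4$-free planar graphs of maximum degree~$5$, and gave a polynomial-time algorithm for graphs that are both claw-free and $K_4$-free. The results of Rauch, Rautenbach and Souza~\cite{RRS23} give polynomial-time algorithms for $P_5$-free graphs. They also used the fact that every vertex may be assumed to lie in a triangle, together with {\sc $2$-Sat}, to handle graphs in which a few vertices meet all triangles.

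\medskip
\noindent
{\bf Matching Cuts.}
The following theorem is the source of all our reductions.

\begin{theorem}[\cite{FLPR}]\label{t-girth}
Let $g\geq 3$. Then \MC{} remains \NP-complete when the input graph is bipartite, has girth at least~$g$ and has no vertex of degree more than~$60$.
\end{theorem}

\noindent
For the state of the art on \MC{} for $H$-free graphs, see~\cite{FLPR,LMO25}.

\medskip
\noindent
{\bf Quasi-Polynomial Algorithms.}
Gartland and Lokshtanov~\cite{GL20} solved {\sc Independent Set} on $P_t$-free graphs in quasi-polynomial time. They also showed how to reduce a disconnected forbidden graph to its components. Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski~\cite{PPR21} gave a simpler algorithm, which extends to {\sc List $3$-Colouring}. Okrasa and Rz\k{a}\.{z}ewski~\cite{OR21} extended it further to a family of list homomorphism problems. Their result, applied to a three-vertex path with loops at both ends, already gives a quasi-polynomial algorithm for \SC{} on $P_t$-free graphs. A recent preprint~\cite{L3C} solves {\sc List $3$-Colouring} on $P_t$-free graphs in polynomial time.

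\subsection{Our Results}\label{s-results}

For $t\geq 0$, the {\it tadpole} $T_t$ is obtained by identifying a vertex of a triangle with an end of a path of length~$t$. So $T_0=K_3$, and $T_1$ is the paw. Let ${\cal T}$ be the class of graphs in which every connected component is a path or a tadpole. Our main result answers the question above.

\begin{theorem}\label{t-main}
For a graph~$H$, \SC{} on $H$-free graphs is
\begin{itemize}
\item solvable in $n^{O(\log^2 n)}$ time if $H\in{\cal T}$, and
\item \NP-complete if $H\notin{\cal T}$.
\end{itemize}
\end{theorem}

\noindent
The two cases exclude each other unless all of \NP{} is solvable in quasi-polynomial time.

In Section~\ref{s-hard} we prove the hardness results. Line graphs and Theorem~\ref{t-girth} take care of the claw, the diamond and all cycles of length at least~$4$. The new cases are the bull and the infinite family of {\it dumbbells}, which consist of two triangles joined by a path. Short and long dumbbells need different constructions.

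In Section~\ref{s-alg} we give the algorithm for $sT_t$-free graphs. The branching strategy and its potential function are those of~\cite{PPR21}, and the passage from $sT_t$ to $T_t$ follows an idea of~\cite{GL20}. These methods do not apply as they stand. Our graphs may contain arbitrarily long induced paths, and the list problem on which the methods operate is \NP-complete even for triangle-free graphs. The new point is an invariant: every vertex that still has three available colours lies in a triangle of uncoloured vertices. In a $T_t$-free graph, such a triangle is close to all vertices of its component and is the start of a dominated balanced separator.

In Section~\ref{s-con} we deduce Theorem~\ref{t-main} and compare it with a second dichotomy, for {\sc Minimum Stable Cutset}. We note two limitations. Our algorithm is quasi-polynomial, not polynomial. Moreover, Theorem~\ref{t-main} does not settle the classification of \MC{} on $H$-free graphs.

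\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. For a vertex set $Y$, we let $N[Y]$ consist of $Y$ and all neighbours of vertices of~$Y$, and we put $N(Y)=N[Y]\setminus Y$. The {\it length} of a path is its number of edges. A {\it linear forest} is a disjoint union of paths.

The {\it diamond} is $K_4$ minus an edge. The {\it bull} is a triangle with a pendant edge at two of its vertices. For $\ell\geq 1$, the {\it dumbbell} $D_\ell$ consists of two disjoint triangles and a path of length~$\ell$ from a vertex of one to a vertex of the other. The dumbbell $D_0$ consists of two triangles that share one vertex.

We colour vertices red, blue or white. A colouring is {\it valid} if no edge joins a red vertex to a blue vertex and no edge joins two white vertices. A valid colouring is {\it separating} if it uses both red and blue. Taking the white vertices as the cutset gives the following.

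\begin{observation}\label{o-col}
The stable cutsets of a connected graph are exactly the sets of white vertices of its separating colourings.
\end{observation}

\noindent
In a valid colouring, a clique $K$ with $|K|\geq 2$ has at most one white vertex, and its other vertices have a common colour. We call this colour, which is red or blue, {\it the colour of~$K$}.

A {\it cherry} of a graph $F$ is a triple $(x;y,z)$, where $y$ and $z$ are distinct neighbours of~$x$. Given a colouring of $F$ with red and blue only, the cherry is {\it bad} if both $y$ and $z$ are coloured differently from~$x$.

\begin{observation}\label{o-cherry}
A connected graph has a matching cut if and only if its vertices can be coloured red and blue, using both colours, so that no cherry is bad.
\end{observation}

\noindent
Finally, we determine the obstructions to membership in~${\cal T}$.

\begin{lemma}\label{l-obs}
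Every graph $H\notin{\cal T}$ contains one of the following as an induced subgraph: the claw, the diamond, $K_4$, the bull, $C_k$ for some $k\geq 4$, or $D_\ell$ for some $\ell\geq 0$.
\end{lemma}

\begin{proof}
Let $H$ be a connected graph that contains none of these. We show that $H$ is a path or a tadpole. If $H$ has no triangle, then $H$ is a claw-free tree, so it is a path.

Let $K$ be a triangle of $H$. A vertex outside $K$ has at most one neighbour in $K$, as otherwise we find a diamond or $K_4$. If two vertices of $K$ had neighbours outside $K$, then these neighbours would be distinct, and we would find an induced $C_4$ or bull. Hence at most one vertex of any triangle has a neighbour outside that triangle. It follows that two distinct triangles, together with a shortest path between them, would induce a dumbbell. So $K$ is the only triangle.

If $H\neq K$, let $a$ be the vertex of $K$ with a neighbour outside $K$. Deleting the other two vertices of $K$ leaves a connected triangle-free graph, which is a path by the first paragraph. The vertex $a$ is an end of this path, since otherwise it is the centre of an induced claw. Thus $H$ is a tadpole.
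\end{proof}

\section{Hardness Results}\label{s-hard}

We now treat each graph from Lemma~\ref{l-obs}. Membership in \NP{} is clear. Throughout this section, $F$ is an instance of \MC{}. An edge incident to a vertex of degree~$1$ is a matching cut, so we may assume that $F$ is connected and has minimum degree at least~$2$. In particular, every edge of $F$ lies in a cherry. This ensures that all graphs constructed below are connected.

\subsection{Claws, Diamonds and Cycles}\label{s-line}

Our first result combines Theorem~\ref{t-girth} with the well-known line graph reduction~\cite{BDLS00,LR03}.

\begin{theorem}\label{t-line}
For every $k\geq 4$, \SC{} is \NP-complete for graphs with no induced claw, diamond or $C_k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-girth}, we may assume that $F$ has girth more than~$k$. Let $G$ be the line graph of~$F$. Then $G$ is claw-free. An induced diamond in $G$ would require a triangle in $F$, and an induced $C_k$ would require a cycle of length $k$ in~$F$. So $G$ contains neither.

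The independent sets of $G$ are the matchings $M$ of $F$, and $G-M$ is the line graph of $F-M$. As $F-M$ has no isolated vertices, $G-M$ is disconnected if and only if $F-M$ is. Finally, $F$ has a matching whose deletion disconnects it if and only if $F$ has a matching cut.
\end{proof}

\subsection{Short Dumbbells}\label{s-short}

To avoid $D_1$, we make sure that two triangles are never joined by exactly one edge. The construction also reproves the result of~\cite{BDLS00} for $K_4$-free graphs.

\begin{theorem}\label{t-short}
\SC{} is \NP-complete for graphs with no induced $K_4$, $D_0$ or $D_1$.
\end{theorem}

\begin{proof}
We construct a graph $G$ from pairwise disjoint triangles, which we call {\it blocks}.
\begin{itemize}
\item For every $x\in V(F)$, take a block $C_x$, which is {\it owned} by $x$.
\item For every cherry $(x;y,z)$, take four new blocks $Q=\{q_1,q_2,q_3\}$, $Q_1$, $Q_2$ and $Q_3$, owned by $x$, $y$, $y$ and $z$, respectively. Join each of them to the block $C_o$ of its owner~$o$ by a matching of size~$3$. For $i\in\{1,2,3\}$, join $Q\setminus\{q_i\}$ to $Q_i$ by a matching of size~$2$.
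\end{itemize}
The edges between two blocks always form a matching of size $0$, $2$ or~$3$. Moreover, no three blocks are pairwise joined. Indeed, the blocks $C_o$ are not joined to each other, and neither are the blocks $Q_i$. A block $Q$ is joined only to $C_x$ and to three blocks that are not owned by~$x$. Hence the blocks are the only triangles of~$G$. Two of them never share a vertex and are never joined by exactly one edge. So $G$ has no induced $K_4$, $D_0$ or $D_1$.

First suppose that $G$ has a separating colouring. If two blocks have different colours, then every edge between them has a white end. As each block has at most one white vertex, we obtain two facts. Blocks joined by three edges have the same colour. If blocks joined by two edges have different colours, then each of them has a white vertex incident to one of these edges.

Give each $x\in V(F)$ the colour of $C_x$. By the first fact, every block has the colour of its owner, so both colours occur in~$F$. If a cherry were bad, then by the second fact its block $Q$ would have a white vertex in each of the sets $Q\setminus\{q_i\}$. This is impossible, as $Q$ has at most one white vertex. By Observation~\ref{o-cherry}, $F$ has a matching cut.

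Now suppose that $F$ has a colouring as in Observation~\ref{o-cherry}. Give all vertices of each block the colour of its owner. For each cherry, let $I$ be the set of indices $i$ for which $Q_i$ and $Q$ have different colours. As the cherry is not bad, there is an index $j\in\{1,2,3\}\setminus I$. If $I\neq\emptyset$, recolour $q_j$ white. For every $i\in I$, one of the two edges between $Q$ and $Q_i$ is incident to~$q_j$. Recolour the end in $Q_i$ of the other edge white. Now no edge joins a red vertex to a blue vertex, and no two white vertices are adjacent. The blocks $C_x$ still show both colours, so the colouring is separating.
\end{proof}

\subsection{Bulls and Long Dumbbells}\label{s-long}

Our remaining reductions share an auxiliary graph. For $p\geq 1$, the {\it skeleton} $\Sigma_p$ of $F$ is defined as follows. It has a {\it root} $r_x$ for every $x\in V(F)$. For every cherry $(x;y,z)$, we add two adjacent vertices $u$ and $v$. We also add four new paths of length~$p$, called {\it arms}: two start at $r_x$, one at $r_y$ and one at~$r_z$. We join $u$ to the last vertex of the first arm from $r_x$ and to the last vertex of the arm from~$r_y$. We join $v$ to the last vertex of the second arm from $r_x$ and to the last vertex of the arm from~$r_z$.

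The vertices $u$ and $v$ of all cherries are {\it thin}, and all other vertices are {\it thick}. The thick vertices induce one tree $R_x$ for each $x\in V(F)$. Note that $\Sigma_p$ is triangle-free.

\begin{lemma}\label{l-skel}
The graph $F$ has a matching cut if and only if $\Sigma_p$ has a separating colouring in which no thick vertex is white.
\end{lemma}

\begin{proof}
In such a colouring each tree $R_x$ is monochromatic. Give $x$ the colour of $R_x$. Every thin vertex is white or has the colour of its thick neighbours, so both colours occur in~$F$. For a bad cherry, $u$ and $v$ would each have a red and a blue neighbour. Both would be white, which is impossible as they are adjacent. So $F$ has a matching cut.

Conversely, colour $F$ as in Observation~\ref{o-cherry} and give $R_x$ the colour of~$x$. For a cherry $(x;y,z)$, colour $u$ white if $x$ and $y$ have different colours, and give it the colour of $x$ otherwise. Treat $v$ in the same way, with $z$ in place of~$y$. Since the cherry is not bad, $u$ and $v$ are not both white, and the colouring is separating.
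\end{proof}

\noindent
It remains to prevent the thick vertices from being white. We do this in two ways.

\begin{theorem}\label{t-bull}
\SC{} is \NP-complete for bull-free graphs.
\end{theorem}

\begin{proof}
Obtain $G$ from $\Sigma_1$ by replacing every thick vertex by a {\it pair} of adjacent vertices, both adjacent to all vertices that represent its former neighbours. The two vertices of a pair have the same closed neighbourhood, and no two vertices of the bull do. Hence an induced bull in $G$ would use at most one vertex of each pair, and would give a bull in $\Sigma_1$. As $\Sigma_1$ is triangle-free, $G$ is bull-free.

A colouring of $\Sigma_1$ as in Lemma~\ref{l-skel} gives a separating colouring of $G$ by copying colours. Conversely, take a separating colouring of $G$ and keep one non-white vertex of each pair. Every discarded vertex is white or has the colour of the kept one. So we obtain a colouring of $\Sigma_1$ as in Lemma~\ref{l-skel}.
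\end{proof}

\begin{theorem}\label{t-long}
For every $k\geq 2$, \SC{} is \NP-complete for graphs with no induced $D_\ell$ for any $\ell\in\{2,\ldots,k\}$.
\end{theorem}

\begin{proof}
Let $p=k+1$. We obtain $G$ from $\Sigma_p$ in two steps. First we add a vertex $h$ adjacent to all thick vertices. Then, for every cherry $(x;y,z)$, we join each of $u$ and $v$ to the last but one vertex of its own arm from~$r_x$.

The graph $G$ has two kinds of triangles. Those of the first kind consist of $h$ and an edge of a tree~$R_x$. Those of the second kind consist of a thin vertex and the last edge of an arm. In both cases, the triangle has two thick vertices.

Suppose that $G$ has an induced subgraph $D$ isomorphic to $D_\ell$ with $\ell\geq 2$. A vertex of $D$ outside a triangle of $D$ has at most one neighbour in that triangle. The vertex $h$ lies outside at least one of the two triangles and has two neighbours in it. Hence $h\notin V(D)$, and both triangles are of the second kind. They belong to different cherries, since the two such triangles of one cherry are joined by the edge~$uv$. Every path between them in $G-h$ therefore passes through a root. In $G-h$, both triangles are at distance at least $p-1$ from every root. So $\ell\geq 2(p-1)>k$, and $G$ belongs to the required class.

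Take a colouring of $\Sigma_p$ as in Lemma~\ref{l-skel} and colour $h$ white. A thin vertex is white or has the colour of its arms, so the added edges cause no conflict. Thus $G$ has a separating colouring.

Conversely, take a separating colouring of~$G$. Suppose that $h$ is red. Then no thick vertex is blue. Every thin vertex is adjacent to both ends of an edge of thick vertices, and at least one of these ends is red. So no thin vertex is blue either, a contradiction. By symmetry, $h$ is not blue. Hence $h$ is white, and no thick vertex is white. The restriction of the colouring to $\Sigma_p$ is as in Lemma~\ref{l-skel}.
\end{proof}

\section{An Algorithm for Forbidden Tadpoles}\label{s-alg}

In this section $s\geq 2$ and $t\geq 1$ are fixed, and the constants hidden in the $O$-notation may depend on them. We solve \SC{} on $sT_t$-free graphs.

\subsection{Lists and Branching}\label{s-lists}

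An {\it instance} $I=(G,L)$ consists of a graph $G$ and a list $L(v)\subseteq\{\text{red},\text{blue},\text{white}\}$ for every vertex~$v$. A {\it solution} is a valid colouring that gives each vertex a colour from its list. It need not be separating. For each colour $c$ there is exactly one colour $\bar c$ that may not appear on a neighbour of a vertex coloured~$c$: red and blue exclude each other, and white excludes itself.

To {\it reduce} an instance, we apply the following rule as long as possible. If $L(v)=\{c\}$, then we remove $\bar c$ from the lists of all neighbours of $v$ and delete~$v$. If some list becomes empty, we discard the instance. Reducing takes polynomial time and does not change whether a solution exists. In a {\it reduced} instance, every list has size $2$ or~$3$.

To {\it branch} on a pair $(v,c)$ with $c\in L(v)$, we create two instances and reduce both. In the {\it accepting} one we set $L(v)=\{c\}$, and in the {\it rejecting} one we remove $c$ from $L(v)$. A {\it descendant} of a reduced instance is an instance obtained from it by zero or more branching steps.

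A vertex is {\it free} if its list has size~$3$. An instance $(G,L)$ is {\it tidy} if every free vertex lies in a triangle of~$G$. The next observation is what separates our problem from its list version.

\begin{observation}\label{o-tidy}
Reducing, branching and passing to a connected component all preserve tidiness.
\end{observation}

\begin{proof}
Shrinking a list creates no free vertex. When the reduction rule deletes a vertex, none of its neighbours is free afterwards. So a vertex that is still free has lost no neighbour, and its triangle is intact. Finally, a triangle lies within one component.
\end{proof}

\noindent
Some invariant of this kind is needed. On a bipartite graph, swapping red and blue in one bipartition class turns valid colourings into proper $3$-colourings. So for arbitrary lists we obtain {\sc List $3$-Colouring} on bipartite graphs, which is \NP-complete.

We now state the branching argument of~\cite{PPR21} in a form that we can use twice. Let $I$ be a reduced instance on $n$ vertices, and let $q\geq 1$ and $\varepsilon>0$ be constants. A {\it bucket} is a family of vertex sets of $I$, each of size at most~$q$. Fix buckets ${\cal B}_1,\ldots,{\cal B}_m$, where $1\leq m\leq n^2$.

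Let $J=(G,L)$ be a descendant of~$I$. The {\it weight} of a set $X$ in $J$ is $\prod_{x\in X}|L(x)|$ if $X\subseteq V(G)$, and $0$ otherwise. Let $w_i$ be the total weight of the sets in~${\cal B}_i$. For $Y\subseteq V(G)$, let $f_i(Y)$ be the fraction of $w_i$ that comes from sets meeting $N[Y]$, where $f_i(Y)=0$ if $w_i=0$. We say that $J$ is {\it heavy} if
\[
\sum_{i=1}^m f_i(Y)\geq\varepsilon m\quad\text{for some $Y\subseteq V(G)$ with $|Y|\leq q$}.
\]

\begin{lemma}\label{l-branch}
In $n^{O(\log n)}$ time we can compute a family of descendants of $I$, none of them heavy, such that $I$ has a solution if and only if one of them has a solution.
\end{lemma}

\begin{proof}
We branch as long as the current instance $J$ is heavy, which can be tested in polynomial time. To choose the branching pair, we use the potential
\[
\Phi(J)=\sum_{i=1}^m\ln(1+w_i).
\]
As $w_i\leq(3n+1)^q$, we have $0\leq\Phi(J)=O(m\log n)$. Weights never increase under branching, so neither does~$\Phi$.

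Let $Y$ show that $J$ is heavy. Consider a set $X$ of positive weight and a pair $(v,c)$ with $c\in L(v)$. We say that $(v,c)$ {\it hits} $X$ if $v\in X$, or if $v$ has a neighbour $x\in X$ with $\bar c\in L(x)$. In that case $X$ loses at least a third of its weight in the accepting instance.

Every set $X$ of positive weight that meets $N[Y]$ is hit by a pair $(v,c)$ with $v\in Y$. This is clear if $X$ meets~$Y$. Otherwise some $v\in Y$ has a neighbour $x\in X$. Both $\{\bar c : c\in L(v)\}$ and $L(x)$ contain at least two of the three colours, so they intersect, as required.

There are at most $3q$ pairs $(v,c)$ with $v\in Y$. Hence we can find one that hits a fraction $h_i$ of the weight of each bucket ${\cal B}_i$, where $\sum_i h_i\geq\varepsilon m/(3q)$. We branch on this pair. In the accepting instance, the new weight of ${\cal B}_i$ satisfies $w_i'\leq(1-h_i/3)w_i$. If $h_i>0$, then $w_i\geq 1$, and thus
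\[
\frac{1+w_i'}{1+w_i}\leq 1-\frac{h_i}{3}\cdot\frac{w_i}{1+w_i}\leq 1-\frac{h_i}{6}.
\]
So $\Phi$ drops by at least $\varepsilon m/(18q)$.

Consequently, every path from the root of the branching tree has $O(\log n)$ accepting steps. It has at most $3n$ steps in total, because every step decreases the sum of the list sizes. A node is determined by its depth and by the positions of the accepting steps leading to it. So the tree has $n^{O(\log n)}$ nodes. We return the leaves that have not been discarded.
\end{proof}

\subsection{One Tadpole}\label{s-one}

A connected $T_t$-free graph can have arbitrarily large diameter, but only if it has no triangle.

\begin{lemma}\label{l-dist}
Let $K$ be a triangle in a connected $T_t$-free graph~$G$. Then every vertex of $G$ is at distance at most $t$ from~$K$.
\end{lemma}

\begin{proof}
Otherwise there is a path $u_1u_2\cdots u_{t+1}$ in which each $u_i$ is at distance $i$ from~$K$. This path is induced, and only $u_1$ has a neighbour in~$K$. If $u_1$ has exactly one neighbour in $K$, then $K\cup\{u_1,\ldots,u_t\}$ induces~$T_t$. If $u_1$ has two neighbours $a,b\in K$, then $\{a,b,u_1,\ldots,u_{t+1}\}$ induces~$T_t$.
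\end{proof}

\noindent
Next we apply the path argument of Gy\'arf\'as~\cite{Gy87}, starting from a triangle instead of a vertex.

\begin{lemma}\label{l-sep}
Let $G$ be a connected $T_t$-free graph with a triangle, and let $W\subseteq V(G)$. Then there is a set $Y$ of at most $t+3$ vertices such that every component of $G-N[Y]$ contains at most $|W|/2$ vertices of~$W$.
\end{lemma}

\begin{proof}
Suppose not. Call a component {\it big} if it contains more than $|W|/2$ vertices of~$W$. Then $G-N[Y]$ has a unique big component whenever $|Y|\leq t+3$. Let $K$ be a triangle. We construct vertices $y_1,\ldots,y_{t+1}$ with the following property. If $Y_i=K\cup\{y_1,\ldots,y_i\}$ and $A_i$ is the big component of $G-N[Y_i]$, then $y_{i+1}$ lies outside $A_i$ and has a neighbour in~$A_i$.

As $G$ is connected, some $y_1\in N(K)$ has a neighbour in~$A_0$. Suppose that $y_1,\ldots,y_i$ have been chosen, where $1\leq i\leq t$. Then $A_i$ is contained in $A_{i-1}$. The containment is proper, since $y_i$ has a neighbour in~$A_{i-1}$. As $A_{i-1}$ is connected, it has a vertex $y_{i+1}$ outside $A_i$ with a neighbour in~$A_i$. This vertex belongs to $N[Y_i]$ but not to $N[Y_{i-1}]$. So its only neighbour in $Y_i$ is~$y_i$.

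Now $G[Y_{t+1}]$ is a connected $T_t$-free graph in which $y_{t+1}$ is at distance $t+1$ from~$K$. This contradicts Lemma~\ref{l-dist}.
\end{proof}

\begin{lemma}\label{l-one}
We can decide in $n^{O(\log^2 n)}$ time whether a reduced tidy instance with a $T_t$-free graph on $n$ vertices has a solution.
\end{lemma}

\begin{proof}
Let $U$ be the set of free vertices. If $U=\emptyset$, then every vertex chooses between two colours and every edge forbids some pairs of choices. This is an instance of {\sc $2$-Sat}, which we solve in polynomial time.

Suppose that $U\neq\emptyset$. For every ordered pair $(x,y)\in U^2$, take the bucket that consists of the vertex sets of all paths from $x$ to $y$ of length at most $t+1$. Apply Lemma~\ref{l-branch} with $m=|U|^2$, $q=t+3$ and $\varepsilon=1/8$. We claim that in each resulting descendant, every component has at most $|U|/2$ free vertices.

For a contradiction, suppose that the set $W$ of free vertices of some component $A$ satisfies $|W|>|U|/2$. Note that $W\subseteq U$. By Observation~\ref{o-tidy}, every vertex of $W$ lies in a triangle of~$A$. By Lemma~\ref{l-dist}, any two vertices of $W$ are then at distance at most $t+1$ in~$A$. So the bucket of every pair in $W^2$ has positive weight.

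Apply Lemma~\ref{l-sep} to $A$ and $W$ to obtain a set~$Y$. For every $x\in W$, there are at least $|W|/2$ vertices $y\in W$ such that no component of $A-N[Y]$ contains both $x$ and~$y$. For each such pair, every remaining path from $x$ to $y$ meets $N[Y]$, so its bucket has $f_i(Y)=1$. Therefore
\[
\sum_{i=1}^m f_i(Y)\geq |W|^2/2\geq m/8.
\]
Hence the descendant is heavy, a contradiction. This proves the claim.

A descendant has a solution if and only if each of its components has one. These components are reduced, tidy and $T_t$-free, so we can solve them recursively. Every call makes $n^{O(\log n)}$ recursive calls, and in each of them the number of free vertices is at least halved. The recursion has depth $O(\log n)$, which gives the running time.
\end{proof}

\subsection{Several Tadpoles}\label{s-many}

We are now able to prove the main result of this section.

\begin{theorem}\label{t-alg}
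For all $s\geq 2$ and $t\geq 1$, \SC{} can be solved in $n^{O(\log^2 n)}$ time for $sT_t$-free graphs.
\end{theorem}

\begin{proof}
Let $G$ be a connected $sT_t$-free graph. Suppose first that some vertex $v$ lies in no triangle. Then $N(v)$ is independent. If $N[v]\neq V(G)$, then $N(v)$ is a stable cutset. Otherwise $G$ is a star, which has a stable cutset if and only if it has at least three vertices.

So assume that every vertex lies in a triangle. For every pair of non-adjacent vertices $a$ and $b$, we form the instance in which $a$ has list $\{\text{red}\}$, $b$ has list $\{\text{blue}\}$, and all other vertices are free. By Observation~\ref{o-col}, $G$ has a stable cutset if and only if one of these instances has a solution. We reduce each of them, and we accept if one becomes empty. Let $I$ be any other resulting instance. By Observation~\ref{o-tidy}, $I$ is tidy.

Take a single bucket, consisting of the vertex sets of all induced copies of $T_t$ in~$I$. Apply Lemma~\ref{l-branch} with $m=1$, $q=t+3$ and $\varepsilon=1/s^2$. We claim that every resulting descendant $J$ is $T_t$-free.

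Suppose not. Then the bucket has positive weight in~$J$. Choose $s$ of its sets independently at random, each with probability proportional to its weight in~$J$. Say that two sets {\it touch} if they intersect or are joined by an edge. As $G$ is $sT_t$-free, some two of the chosen sets always touch. By the union bound, two independently chosen sets touch with probability at least $1/\binom{s}{2}\geq\varepsilon$. Hence some set $Y$ of positive weight touches a fraction at least $\varepsilon$ of the weight of the bucket. As $|Y|=t+3$, this means that $J$ is heavy, a contradiction.

We have obtained $n^{O(\log n)}$ instances, all of them reduced, tidy and $T_t$-free. We solve each of them using Lemma~\ref{l-one}.
\end{proof}

\section{Consequences and Open Problems}\label{s-con}

\subsection{H-Free Graphs}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Every graph $H\in{\cal T}$ is an induced subgraph of $sT_t$ for some $s\geq 2$ and $t\geq 1$. In that case every $H$-free graph is $sT_t$-free, and Theorem~\ref{t-alg} applies.

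If $H\notin{\cal T}$, then $H$ has an induced subgraph $H'$ from the list in Lemma~\ref{l-obs}, and every $H'$-free graph is $H$-free. The problem is \NP-complete for $H'$-free graphs by
\begin{itemize}
\item Theorem~\ref{t-line}, if $H'$ is the claw, the diamond or $C_k$ with $k\geq 4$;
\item Theorem~\ref{t-short}, if $H'$ is $K_4$, $D_0$ or $D_1$;
\item Theorem~\ref{t-bull}, if $H'$ is the bull; and
\item Theorem~\ref{t-long}, if $H'=D_\ell$ with $\ell\geq 2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Minimum Stable Cutsets}

The {\sc Minimum Stable Cutset} problem is to compute the smallest size of a stable cutset of a connected graph, or to report that there is none. Here the tadpoles disappear from the classification. The algorithmic half of the next theorem is a direct application of the method of~\cite{PPR21}.

\begin{theorem}\label{t-min}
For a graph~$H$, {\sc Minimum Stable Cutset} on $H$-free graphs is
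\begin{itemize}
\item solvable in $n^{O(\log^2 n)}$ time if $H$ is a linear forest, and
\item \NP-hard otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $H$ is not a linear forest. Then $H$ contains an induced claw or an induced cycle. By Theorem~\ref{t-line}, it suffices to prove hardness for triangle-free graphs.

Let $F$ be as in Section~\ref{s-hard}, and let $k$ be the number of thin vertices of~$\Sigma_1$. Replace every thick vertex by a {\it class} of $k+1$ pairwise non-adjacent vertices, each adjacent to all vertices that represent its former neighbours. The resulting graph $G$ is triangle-free. A colouring as in Lemma~\ref{l-skel} gives a separating colouring of $G$ with at most $k$ white vertices.

Conversely, take a separating colouring of $G$ with at most $k$ white vertices. Every class contains a non-white vertex. Moreover, every class is completely joined to some other class, so its non-white vertices have a common colour. Keeping one of them from each class gives a colouring as in Lemma~\ref{l-skel}. So $F$ has a matching cut if and only if $G$ has a stable cutset of size at most~$k$.

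Now let $H$ be a linear forest. Then every $H$-free graph is $P_t$-free for some fixed~$t$. In a connected $P_t$-free graph, all distances are less than~$t$. The conclusion of Lemma~\ref{l-sep} also holds for such a graph. Indeed, if we run its proof with a single vertex in place of $K$, then failure yields an induced path on more than $t$ vertices.

As before, we try all choices of a red vertex $a$ and a blue vertex~$b$, and reduce. We then run the algorithm of Lemma~\ref{l-one}, but in every call we let $U$ be the set of {\it all} vertices, and in the analysis we let $W=V(A)$. The two facts above replace Lemmas~\ref{l-dist} and~\ref{l-sep}, and tidiness is not needed. So the number of vertices is at least halved in each recursive call, and the recursion ends with empty instances. We count the vertices that the reduction rule colours white, add the optimal values of the components of a descendant, and take the minimum over all descendants. Branching partitions the set of solutions, so this gives the optimum.
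\end{proof}

\subsection{Open Problems}

Theorem~\ref{t-main} determines all \NP-complete cases, assuming that \NP{} is not contained in quasi-polynomial time. It does not say which of the other cases are polynomial.

\begin{open}
Is \SC{} polynomial-time solvable on $H$-free graphs for every $H\in{\cal T}$?
\end{open}

\noindent
The result of~\cite{L3C} suggests a positive answer for linear forests. We do not see how to deduce this from it, since valid colourings correspond to proper $3$-colourings only on bipartite graphs. For $H=2K_3$ our algorithm is also only quasi-polynomial.

Forbidding an induced subgraph in the line graph of $F$ amounts to forbidding subgraphs of $F$ that need not be induced. Hence Theorem~\ref{t-main} gives no classification for \MC{} on $H$-free graphs. There, the open cases are forests whose components are paths and subdivided claws~\cite{FLPR}.

\begin{open}
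For which of these forests $H$ can \MC{} on $H$-free graphs be solved in quasi-polynomial time?
\end{open}

\begin{thebibliography}{99}

\bibitem{BDLS00} A.~Brandst\"adt, F.~F. Dragan, V.~B. Le and T.~Szymczak. On stable cutsets in graphs. {\it Discrete Applied Mathematics} 105 (2000), 39--50.

\bibitem{Ch84} V.~Chv\'atal. Recognizing decomposable graphs. {\it Journal of Graph Theory} 8 (1984), 51--53.

\bibitem{CF93} D.~G. Corneil and J.~Fonlupt. Stable set bonding in perfect graphs and parity graphs. {\it Journal of Combinatorial Theory, Series B} 59 (1993), 1--14.

\bibitem{FHKM03} T.~Feder, P.~Hell, S.~Klein and R.~Motwani. List partitions. {\it SIAM Journal on Discrete Mathematics} 16 (2003), 449--478.

\bibitem{FLPR} C.~Feghali, F.~Lucke, D.~Paulusma and B.~Ries. Matching cuts in graphs of high girth and $H$-free graphs. {\it Algorithmica} 87 (2025), 1199--1221. arXiv:2212.12317.

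\bibitem{GL20} P.~Gartland and D.~Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. {\it Proc. FOCS 2020}.

\bibitem{Gy87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. {\it Zastosowania Matematyki} 19 (1987), 413--441.

\bibitem{LMM08} V.~B. Le, R.~Mosca and H.~M\"uller. On stable cutsets in claw-free graphs and planar graphs. {\it Journal of Discrete Algorithms} 6 (2008), 256--276.

\bibitem{LR03} V.~B. Le and B.~Randerath. On stable cutsets in line graphs. {\it Theoretical Computer Science} 301 (2003), 463--475.

\bibitem{L3C} List $3$-coloring graphs with no long induced paths. Preprint, arXiv:2612.45155.

\bibitem{LMO25} F.~Lucke, J.~Marchand and J.~Olbrich. Finding minimum matching cuts in $H$-free graphs. arXiv:2502.18942.

\bibitem{OR21} K.~Okrasa and P.~Rz\k{a}\.{z}ewski. Complexity of the list homomorphism problem in hereditary graph classes. {\it Proc. STACS 2021}. arXiv:2010.03393.

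\bibitem{PPR21} M.~Pilipczuk, M.~Pilipczuk and P.~Rz\k{a}\.{z}ewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. {\it Proc. SOSA 2021}. arXiv:2009.13494.

\bibitem{RRS23} J.~Rauch, D.~Rautenbach and U.~S. Souza. Exact and parameterized algorithms for the independent cutset problem. {\it Lecture Notes in Computer Science} 14292 (2023), 378--391. arXiv:2307.02107.

\bibitem{Tu83} A.~Tucker. Coloring graphs with stable cutsets. {\it Journal of Combinatorial Theory, Series B} 34 (1983), 258--267.

\end{thebibliography}
\end{document}
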